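\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Pauli partners and cyclic roots of composite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dimension of the set of vectors in~$\C^n$ whose entries and Fourier coefficients have prescribed absolute values. The bounds hold for every~$n$ and apply to the variety of cyclic $n$-roots. Let $n=mp$, with $p>m$ prime. Up to a global phase, the largest dimension lies between $m-1$ and $2m-2$. It equals $m-1$ if $m \leq 7$, or if~$m$ is prime and~$p$ is large. Cyclic $2p$-roots form a variety of dimension at most one, containing no translate of a non-trivial subtorus. We do not prove that this variety is finite, as Bj\"orck and Saffari conjectured.
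\end{abstract}

\maketitle

\section{Introduction}

How much of a vector $x \in \C^n$ is left undetermined by the absolute values of its entries and of the entries of its Fourier transform~$\hat x$? This is the finite form of a problem of Pauli (see~\cite{MP}), and two vectors with the same data are called \emph{Pauli partners}. We are interested in the dimension of a family of partners, and we find that a large prime factor of~$n$ forces this dimension to be small.

The best known case is the one in which $|x|$ and $|\hat x|$ are constant. The solutions are then the first rows of circulant complex Hadamard matrices, and the complexified equations define the variety~$\Cy_n$ of \emph{cyclic $n$-roots}. Backelin~\cite{Ba} showed that~$\Cy_n$ is infinite if~$n$ is divisible by a square $d^2>1$. In fact, it then contains a translate of a torus of dimension $d-1$ (see also~\cite{AV}). Bj\"orck and Saffari~\cite{BS} conjectured that there are only finitely many solutions if~$n$ is square-free, and Haagerup~\cite{Ha} proved this for prime~$n$. For composite square-free~$n$, finiteness is known only for a few small values, such as $6$, $10$ and~$14$, by computer (see~\cite{Zh}). For a power~$n$ of a prime~$p$, a recent theorem of Aw, Cao and Ku \cite[Theorem~1.1]{ACK} implies that $\dim \Cy_n \leq n/p-1$. We know of no comparable earlier bound for lengths with two distinct prime factors.

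We treat all lengths and all Pauli data at once, by means of the following varieties. For $x,y \colon \Z/n \to \C$, set $\zeta_n = e^{2\pi i/n}$,
\[
\hat x(k) = \sum_{j \in \Z/n} x(j) \zeta_n^{jk}
\qquad\text{and}\qquad
\check y(k) = \hat y(-k).
\]
Products of functions are always taken pointwise.

\begin{Def} \label{d:pauli}
Let $\lambda,\mu \colon \Z/n \to \C$ be non-zero functions. The \emph{Pauli variety} $\Pa(\lambda,\mu)$ consists of the pairs $(x,y)$ such that
\[
xy = \lambda, \qquad \hat x \check y = \mu,
\]
the functions $x,y$ vanish where~$\lambda$ does, and $\hat x,\check y$ vanish where~$\mu$ does. We identify $(x,y)$ with $(cx,c^{-1}y)$, for $c \in \C^*$. We denote by~$\delta(n)$ the largest dimension of a Pauli variety of length~$n$.
\end{Def}

Pauli partners correspond to points with $y = \overline{x}$, and $\Cy_n = \Pa(1,n)$. Table~\ref{t:dim} collects our results on~$\delta(n)$. Each upper bound in it is also an upper bound for $\dim \Cy_n$. The second row covers all products of two distinct primes and, more generally, a set of lengths of density $\log 2$.

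\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Length ($p$ prime) & Largest dimension & Reference \\
\hline
$n = mp^e$, $e \geq 1$, $p \nmid m$ & $\delta(n) \leq n/p+m-2$ & Theorem~\ref{t:all} \\
\hline
$n = mp$, $m<p$ & $m-1 \leq \delta(n) \leq 2m-2$ & Corollary~\ref{c:two} \\
\hline
$n = mp$, $m<p$, $m \leq 7$ & $\delta(n) = m-1$ & Corollary~\ref{c:exact} \\
\hline
$n = mp$, $m$ prime, $p \geq p_0(m)$ & $\delta(n) = m-1$ & Corollary~\ref{c:exact} \\
\hline
\end{tabular}
\vspace{5pt}
\caption{Dimensions of Pauli varieties}
\label{t:dim}
\end{table}

In particular, for an odd prime~$p$, the variety~$\Cy_{2p}$ is a finite union of points and curves. Theorem~\ref{t:tori} shows that none of these curves is a translate of a subtorus, so that families like Backelin's do not exist in length~$2p$. This falls short of the conjecture of Bj\"orck and Saffari for these lengths, since we do not exclude other curves.

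Let us describe the mechanism informally. Following Haagerup, we let a solution go to infinity and obtain non-zero vectors $f,g$ with $fg=0$ and $\hat f \check g = 0$. For prime~$n$, Chebotar\"ev's theorem on the minors of the Fourier matrix rules out such a pair. For composite~$n$, such pairs always exist~\cite[Theorem~1]{Zh}. However, modulo a prime~$p$ dividing~$n$, the roots of unity of $p$-power order all collapse to~$1$. The zeros of~$\hat f$ gather in clusters, and each cluster becomes a multiple root of a polynomial in characteristic~$p$. The multiplicity is limited by the number of terms, and so the supports must be unevenly distributed among residue classes. Fixing a few products of coordinates prevents this. The use of products over cosets to control the supports of $f$ and~$g$ is due to Aw, Cao and Ku~\cite{ACK}. For general~$n$ we need such products on both sides of the Fourier transform, and the sharp bound comes from coupling the two sides.

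The last section explains what remains open.

\section{Curves in Pauli varieties}
\label{s:curves}

Fix $\lambda,\mu$ as in Definition~\ref{d:pauli} and an index~$j_0$ with $\lambda(j_0) \neq 0$. We normalize the points of $\Pa(\lambda,\mu)$ by $x(j_0)=1$. Since~$x$ determines~$y$, this makes $\Pa(\lambda,\mu)$ a closed subvariety of the torus $(\C^*)^{\supp \lambda}$.

If~$\lambda$ and~$\mu$ are non-negative, then the vectors with $|x|^2 = \lambda$ and $|\hat x|^2 = \mu$, up to a global phase, form the intersection of $\Pa(\lambda,\mu)$ with a product of circles. This product is totally real. Hence the real dimension of a set of Pauli partners, up to a global phase, is at most~$\delta(n)$.

The Fourier transform of the function $c \mapsto \sum_j x(j+c)y(j)$ is~$\hat x \check y$. Therefore $\Cy_n = \Pa(1,n)$ is defined by the equations
\[
\sum_{j \in \Z/n} \frac{x(j+c)}{x(j)} = 0 \qquad (c \neq 0).
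\]
The monomial change of variables $z_j = x(j+1)/x(j)$ gives the usual equations of cyclic $n$-roots.

\begin{Exa} \label{ex:torus}
Let $n = dd'$, with $d \leq d'$, and let $c_0,\ldots,c_{d-1} \in \C^*$. Set
\[
x(j) = c_a \zeta_n^{-aj} \quad \text{for } j \equiv a \pmod d, \quad 0 \leq a < d,
\]
and $y = 1/x$. If $k \equiv a \pmod{d'}$ with $0 \leq a < d$, then
\[
\hat x(k) = d' c_a \zeta_n^{(k-a)a}
\qquad\text{and}\qquad
\check y(k) = d' c_a^{-1} \zeta_n^{-(k-a)a}.
\]
For all other~$k$, both transforms vanish. Thus all these pairs lie in one Pauli variety, and $\delta(n) \geq d-1$. Taking $|c_a|=1$ gives a family of Pauli partners of real dimension $d-1$. For $d=d'$, we recover Backelin's family.
\end{Exa}

For a non-empty subset $R \subset \Z/n$, define nowhere vanishing regular functions on $\Pa(\lambda,\mu)$ by
\[
\Pi_R = \prod_{j \in R \cap \supp \lambda} x(j)
\qquad\text{and}\qquad
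\widehat\Pi_R = \prod_{k \in R \cap \supp \mu} \hat x(k).
\]
The next lemma is a two-sided version of the limiting arguments of \cite[Lemma~3.4]{Ha} and \cite[Lemma~3.1 and Theorem~4.1]{ACK}.

\begin{Lem} \label{l:limit}
Let $C \subset \Pa(\lambda,\mu)$ be an irreducible curve. There are non-zero functions $f,g \colon \Z/n \to \C$ and, for every non-empty $R \subset \Z/n$, real numbers $\theta(R)$ and~$\hat\theta(R)$ such that
\begin{align*}
|R \cap \supp f| &\leq (1-\theta(R))\,|R|, & |R \cap \supp g| &\leq \theta(R)\,|R|, \\
|R \cap \supp \hat f| &\leq (1-\hat\theta(R))\,|R|, & |R \cap \supp \check g| &\leq \hat\theta(R)\,|R|.
\end{align*}
Moreover, there are a point~$P$ of the smooth projective model of~$C$ and integers $\alpha<\beta$ such that, for every~$R$,
\begin{equation} \label{e:theta}
\theta(R) = \frac{\ord_P \Pi_R - \alpha|R|}{(\beta-\alpha)|R|}
\qquad\text{and}\qquad
\hat\theta(R) = \frac{\ord_P \widehat\Pi_R - \alpha|R|}{(\beta-\alpha)|R|}.
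\end{equation}
\end{Lem}

\begin{proof}
Some coordinate~$x(j)$ is not constant on~$C$. Let~$P$ be one of its poles and let~$t$ be a uniformizer at~$P$. Set $w(j) = \ord_P x(j)$ on $\supp\lambda$ and $\hat w(k) = \ord_P \hat x(k)$ on $\supp\mu$, and extend both functions by zero. Let~$\alpha$ and~$\beta$ be the minimum and the maximum of~$w$. Since $w(j_0)=0$, both are attained on $\supp\lambda$, and $\alpha < 0 \leq \beta$.

The vectors $t^{-\alpha}x$ and $t^{\beta}y$ are regular at~$P$, with non-zero values $f$ and~$g$. By linearity, $t^{-\alpha}\hat x$ and $t^\beta \check y$ are regular at~$P$, with values $\hat f$ and~$\check g$. Using the equations $xy=\lambda$ and $\hat x\check y=\mu$, we find $\alpha \leq \hat w \leq \beta$ and
\begin{align*}
\supp f &\subset \{w=\alpha\}, & \supp g &\subset \{w=\beta\}, \\
\supp \hat f &\subset \{\hat w=\alpha\}, & \supp \check g &\subset \{\hat w=\beta\}.
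\end{align*}
Define $\theta$ and~$\hat\theta$ by~\eqref{e:theta}. Then $\theta(R)$ is the average over~$R$ of the function $(w-\alpha)/(\beta-\alpha)$. This function takes values in $[0,1]$, equals~$0$ on $\supp f$ and equals~$1$ on $\supp g$. The first two inequalities follow, and the same argument with~$\hat w$ gives the other two.
\end{proof}

\section{Bounds on the dimension}
\label{s:bounds}

\subsection{Reminders on roots of unity}
\label{su:rem}

Let~$p$ be a prime dividing~$n$, and write $n=mq$, where~$q$ is a power of~$p$ and $p \nmid m$. Choose an extension~$|\cdot|_p$ of the $p$-adic absolute value to~$\C$. Denote by~$\Ov$ its valuation ring, by~$\m$ the maximal ideal and by~$\kappa$ the residue field, which is algebraically closed of characteristic~$p$. From now on, a bar denotes reduction modulo~$\m$.

Write $\zeta_n = \omega\zeta$, where $\omega$ and~$\zeta$ have orders $m$ and~$q$. Then~$\bar\omega$ has order~$m$, while $\bar\zeta=1$. We identify $\Z/n$ with $\Z/m \times \Z/q$. The \emph{rows} are the~$m$ sets $R_a = \{a\} \times \Z/q$. The \emph{blocks} are the $n/p$ cosets of the subgroup of order~$p$. If $q=p$, then rows and blocks coincide.

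Let $f \colon \Z/n \to \C$ be non-zero, and scale it so that it takes values in~$\Ov$ and $\bar f \neq 0$. Define polynomials in $\Ov[T]$ by
\[
F_a(T) = \sum_{j=0}^{q-1} f(a,j)T^j
\qquad\text{and}\qquad
H_b(T) = \sum_{a \in \Z/m} \omega^{ab} F_a(T),
\]
so that $\hat f(b,l) = H_b(\zeta^l)$. We use two elementary facts, on which Frenkel's proof~\cite{Fr} of Chebotar\"ev's theorem also rests.

\begin{enumerate}
\item[(A)]
If~$\hat f$ has~$z$ zeros in the row~$R_b$, then $(T-1)^z$ divides~$\bar H_b$. Indeed, $H_b$ is divisible in $\Ov[T]$ by a product of~$z$ monic factors $T-\zeta^l$.
\item[(B)]
A non-zero polynomial $G = \sum c_jT^j \in \kappa[T]$ of degree less than~$p$, with at most~$s$ terms, is not divisible by $(T-1)^s$. Otherwise, applying powers of $T\,d/dT$ gives $\sum c_j j^r = 0$ for $0 \leq r<s$. The exponents are distinct modulo~$p$, so this Vandermonde system forces $G=0$.
\end{enumerate}

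\subsection{Arbitrary lengths}

We begin with an uncertainty inequality. For $n=p$, it is the one in~\cite{Ta}. For prime powers, compare \cite{OSW} and \cite[Section~2]{ACK}, and for bounds on the total size of the supports, see~\cite{Me}.

\begin{Lem} \label{l:unc}
Let $f \colon \Z/n \to \C$ be non-zero. Suppose that $\supp f$ has at most~$s$ points in every block and that $\supp \hat f$ has at most~$t$ points in every row. Then
\[
\frac{s}{p} + \frac{t}{q} > 1.
\]
The same holds with~$\check f$ in place of~$\hat f$.
\end{Lem}

\begin{proof}
We may assume that~$s$ is an integer. Set $h=q/p$, choose~$a$ with $\bar F_a \neq 0$ and write
\[
\bar F_a(T) = \sum_{c=0}^{h-1} T^c G_c(T^h), \qquad \deg G_c < p.
\]
The coefficients of~$G_c$ are the values of~$\bar f$ on one block, so~$G_c$ has at most~$s$ terms. The polynomial $(T-1)^{sh} = (T^h-1)^s$ divides~$\bar F_a$ only if $(T-1)^s$ divides every~$G_c(T)$. By~(B), it does not divide~$\bar F_a$.

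The matrix $(\bar\omega^{ab})$ is invertible, so there is an index~$b$ such that $(T-1)^{sh}$ does not divide~$\bar H_b$. By~(A), the function~$\hat f$ has fewer than~$sh$ zeros in~$R_b$. Hence $t > q-sh$, as required. The last assertion holds because $k \mapsto -k$ permutes the rows.
\end{proof}

\begin{Thm} \label{t:all}
Let $n=mp^e$, with~$p$ prime, $e \geq 1$ and $p \nmid m$. For all $\lambda,\mu$, the morphism
\[
\Phi = \Bigl( [\Pi_R]_{R \text{ a block}}, \; [\widehat\Pi_{R_b}]_{b \in \Z/m} \Bigr) \colon \;
\Pa(\lambda,\mu) \longrightarrow \P^{n/p-1} \times \P^{m-1}
\]
has finite fibers. In particular, $\dim \Cy_n \leq \delta(n) \leq n/p+m-2$.
\end{Thm}

\begin{proof}
Suppose that a fiber contains a curve, and apply Lemma~\ref{l:limit} to it. The ratios of the functions~$\Pi_R$, for~$R$ a block, are constant on this curve. By~\eqref{e:theta}, the number $\theta(R)$ has the same value~$\theta$ for all blocks. Similarly, $\hat\theta(R_b)$ has the same value~$\hat\theta$ for all rows. Lemma~\ref{l:unc}, applied to~$f$ and to~$g$, gives
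\[
(1-\theta)+(1-\hat\theta) > 1
\qquad\text{and}\qquad
\theta + \hat\theta > 1.
\]
These inequalities are incompatible.
\end{proof}

\begin{Cor} \label{c:two}
If~$p$ is prime and $m<p$, then $m-1 \leq \delta(mp) \leq 2m-2$.
\end{Cor}

\begin{proof}
Combine Example~\ref{ex:torus} with Theorem~\ref{t:all}.
\end{proof}

\subsection{The sharp bound}

In this subsection, $n=mp$ and $p \nmid m$.

\begin{Def}
A permutation~$\sigma$ of $\Z/m$ is \emph{admissible} if all the principal minors of the matrix $M = (\bar\omega^{a\sigma(a')})_{a,a' \in \Z/m}$ are non-zero in~$\kappa$.
\end{Def}

The inverse of~$M$ is $1/m$ times the transpose of $(\bar\omega^{-a\sigma(a')})$. By Jacobi's identity on complementary minors, the principal minor of~$M$ indexed by a set~$S$ vanishes if and only if the principal minor of $(\bar\omega^{-a\sigma(a')})$ indexed by the complement of~$S$ does. In particular, admissibility is unchanged if we replace~$\omega$ by~$\omega^{-1}$.

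\begin{Lem} \label{l:adm}
An admissible permutation exists in each of the following cases:
\begin{itemize}
\item $m$ is prime and~$p$ lies outside a finite set depending on~$m$;
\item $m \leq 7$ and $p>m$.
\end{itemize}
\end{Lem}

\begin{proof}
If~$m$ is prime, then Chebotar\"ev's theorem (see~\cite{Fr,Ta}) states that all minors of $(\omega^{ab})$ are non-zero. They are algebraic integers. The identity is admissible whenever~$p$ divides none of their norms.

Suppose that $m \leq 7$ and $p>m$. Take the transposition $\sigma=(2\;3)$ if $m=4$, and the identity otherwise. We argue for all primitive $m$-th roots~$\omega$ at once, so that Jacobi's identity reduces us to minors of size at most $m/2$. Those of size~$1$ are roots of unity. Those of size~$2$ are roots of unity times
\[
\bar\omega^{(a-a')(\sigma(a)-\sigma(a'))} - 1, \qquad a \neq a'.
\]
The exponent is non-zero modulo~$m$. For $m \neq 4$, this is because~$m$ is square-free. For $m=4$, it is because the two non-zero factors are never both even.

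Minors of size~$3$ are needed only for $m=6,7$. Translating the index set multiplies the minor by a root of unity, and multiplying the index set by a unit replaces~$\omega$ by another primitive root. We are left with $\{0,1,2\}$, with $\{0,1,3\}$ and, for $m=6$, with $\{0,2,4\}$. The first and the last give Vandermonde determinants in distinct powers of~$\bar\omega$. The set $\{0,1,3\}$ gives such a determinant times $1+\bar\omega+\bar\omega^3$. For $m=6$, this factor is~$\bar\omega$. For $m=7$, its product with $1+\bar\omega^{-1}+\bar\omega^{-3}$ is~$2$.
\end{proof}

The following lemma is a form of the lifting argument for principal minors of Loukaki~\cite{Lo} and of Caragea, Lee, Malikiosis and Pfander~\cite{CLMP}. We include the proof.

\begin{Lem} \label{l:shape}
Let~$\sigma$ be admissible and let $f \colon \Z/n \to \C$ be non-zero. There is an index $a \in \Z/m$ such that
\[
|R_a \cap \supp f| + |R_{\sigma(a)} \cap \supp \hat f| > p.
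\]
The same holds with~$\check f$ in place of~$\hat f$.
\end{Lem}

\begin{proof}
Let~$r$ be the largest integer such that $(T-1)^r$ divides every~$\bar F_a$. Let~$\xi_a$ be the value of $\bar F_a/(T-1)^r$ at $T=1$, and let~$S$ be the non-empty set of indices with $\xi_a \neq 0$. The principal minor of~$M$ indexed by~$S$ is non-zero, so there is an $a \in S$ with
\[
\sum_{a' \in S} \bar\omega^{a'\sigma(a)} \xi_{a'} \neq 0.
\]
This means that $\bar H_{\sigma(a)}$ vanishes to order exactly~$r$ at~$1$. By~(A), the function~$\hat f$ has at least $p-r$ non-zero values on~$R_{\sigma(a)}$. The polynomial~$\bar F_a$ is non-zero and divisible by $(T-1)^r$, so~(B) shows that~$f$ has at least $r+1$ non-zero values on~$R_a$. This proves the inequality. For~$\check f$, replace $\omega$ and~$\zeta$ by their inverses.
\end{proof}

\begin{Thm} \label{t:sharp}
Let $n=mp$, with~$p$ prime and $p \nmid m$, and let~$\sigma$ be admissible. For all $\lambda,\mu$, the morphism
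\[
\Psi_\sigma = \bigl[ \Pi_{R_a} \widehat\Pi_{R_{\sigma(a)}} \bigr]_{a \in \Z/m} \colon \;
\Pa(\lambda,\mu) \longrightarrow \P^{m-1}
\]
has finite fibers. In particular, $\dim \Cy_n \leq \delta(n) \leq m-1$.
\end{Thm}

\begin{proof}
Suppose that a fiber contains a curve, and apply Lemma~\ref{l:limit} to it. By~\eqref{e:theta}, the sum $\gamma = \theta(R_a) + \hat\theta(R_{\sigma(a)})$ does not depend on~$a$. For every~$a$, we have
\begin{align*}
|R_a \cap \supp f| + |R_{\sigma(a)} \cap \supp \hat f| &\leq (2-\gamma)p, \\
|R_a \cap \supp g| + |R_{\sigma(a)} \cap \supp \check g| &\leq \gamma p.
\end{align*}
If $\gamma \geq 1$, then the first line contradicts Lemma~\ref{l:shape}. If $\gamma \leq 1$, then the second one does.
\end{proof}

\begin{Cor} \label{c:exact}
Let $p>m$ be a prime. Assume either that $m \leq 7$, or that~$m$ is prime and~$p$ is large enough in terms of~$m$. Then $\delta(mp)=m-1$. This is also the largest real dimension of a set of Pauli partners in~$\C^{mp}$, up to a global phase.
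\end{Cor}

\begin{proof}
The upper bound follows from Lemma~\ref{l:adm} and Theorem~\ref{t:sharp}. Example~\ref{ex:torus} attains it in both senses.
\end{proof}

\begin{Cor} \label{c:2p}
Let~$p$ be an odd prime. The variety~$\Cy_{2p}$ has dimension at most one. It has only finitely many points $(x,y)$ such that~$x$ is an eigenvector of the Fourier transform.
\end{Cor}

\begin{proof}
For $m=2$, the transposition~$\sigma$ is admissible, so Theorem~\ref{t:sharp} applies to it. If $\hat x = cx$, then $\widehat\Pi_{R_a} = c^p\,\Pi_{R_a}$ for $a=0,1$. Hence $(x,y)$ lies in the fiber of~$\Psi_\sigma$ over $[1:1]$.
\end{proof}

\section{Cyclic roots of length \texorpdfstring{$2p$}{2p}}
\label{s:2p}

In this section,~$p$ is an odd prime and $n=2p$. By Example~\ref{ex:torus}, some Pauli varieties of length~$2p$ contain a translate of a one-dimensional torus. We show that~$\Cy_{2p}$ does not. We keep the notation of Subsection~\ref{su:rem}, and we use~$\zeta$ to define the Fourier transform on~$\Z/p$.

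\subsection{A lattice of functions}

We need a reduction modulo~$p$ in which the points of~$\Z/p$ collapse, as well as its characters. Choose $\eps \in \C$ with $\eps^{2p-2}=p$, so that $|\zeta-1|_p = |\eps|_p^2$. For $0 \leq i<p$, define a function on~$\Z/p$ by
\[
E_i(j) = \eps^i \binom{j}{i} \qquad (0 \leq j<p).
\]
These functions form a basis of the space of all functions. Let~$\W$ be their $\Ov$-span, and set $\|\sum c_iE_i\| = \max |c_i|_p$. Every function in~$\W$ has values that are constant modulo~$\m$. Define
\[
(\partial f)(j) = \frac{f(j+1)-f(j)}{\eps}
\qquad\text{and}\qquad
I(f) = \eps^{1-p} \sum_{j \in \Z/p} f(j).
\]
We identify $\W/\m\W$ with $\kappa[\tau]/(\tau^p)$ by sending~$E_i$ to $\tau^i/i!$. In this section,~$\bar f$ denotes the image of $f \in \W$ in this quotient, written as a polynomial of degree less than~$p$, and $\ord$ is the order of vanishing at $\tau=0$.

\begin{Lem} \label{l:lattice}
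The lattice~$\W$ has the following properties.
\begin{enumerate}
\item It is a ring, and $f \mapsto \bar f$ is a ring homomorphism.
\item The operator~$\partial$ preserves~$\W$ and reduces to $d/d\tau$.
\item The functional~$I$ maps~$\W$ to~$\Ov$ and reduces to $(p-1)!$ times the coefficient of~$\tau^{p-1}$.
\item If $f \in \W$ and $\bar f \neq 0$, then $p - |\supp f| \leq \deg \bar f \leq |\supp \hat f| - 1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The polynomial $\binom{j}{i}\binom{j}{i'}$ is an integral combination of the $\binom{j}{l}$ with $l \leq i+i'$, and the top coefficient is $\binom{i+i'}{i}$. The terms with $l \geq p$ vanish for $0 \leq j<p$. Hence $E_iE_{i'} \equiv \binom{i+i'}{i}E_{i+i'}$ modulo~$\m\W$, where $E_l=0$ for $l \geq p$. This proves~(1).

We have $\partial E_0=0$ and, taking into account the step from $j=p-1$ to $j=0$,
\[
\partial E_i = E_{i-1} - \binom{p}{i}\eps^{i-p}E_{p-1} \qquad (1 \leq i<p).
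\]
The last coefficient lies in~$\m$, because $p\,\eps^{i-p} = \eps^{p-2+i}$. This proves~(2). Similarly, $I(E_i) = \binom{p}{i+1}\eps^{i+1-p}$ lies in~$\m$ for $i<p-1$ and equals~$1$ for $i=p-1$. This proves~(3).

For~(4), set $s=|\supp f|$ and $t=|\supp \hat f|$. The function~$f$ is annihilated by $\prod_{j \in \supp f}(E_1-\eps j)$, whose reduction is~$\tau^s$. Thus $\deg \bar f \geq \ord \bar f \geq p-s$. Also,~$f$ is a combination of~$t$ characters. Each character is an eigenvector of~$\partial$, with an eigenvalue of the form $(\zeta^l-1)/\eps \in \m$. Thus $(d/d\tau)^t\bar f=0$, and $\deg \bar f \leq t-1$.
\end{proof}

\subsection{Computations in characteristic \texorpdfstring{$p$}{p}}

For a function~$x$ on $\Z/2p = \Z/2 \times \Z/p$, set
\[
x_1 = x(0,\cdot), \qquad x_2 = x(1,\cdot), \qquad x_3 = x_1+x_2, \qquad x_4 = x_1-x_2.
\]
The two rows of~$\hat x$ are $\hat x_3$ and~$\hat x_4$. We set $\|x\| = \max(\|x_1\|,\|x_2\|)$, and we use the same four indices for elements of $(\kappa[\tau]/(\tau^p))^2$. Denote by $i \mapsto i^*$ the involution $(1\;2)(3\;4)$.

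Consider the bilinear map
\[
B(x,y) = \Bigl( x_1y_1, \;\; x_2y_2, \;\; \bigl(I(y_3\,\partial^r x_3)\bigr)_{0 \leq r<p}, \;\; \bigl(I(y_4\,\partial^r x_4)\bigr)_{0 \leq r<p} \Bigr).
\]
By Lemma~\ref{l:lattice}, it maps $\W^2 \times \W^2$ to $\W^2 \times \Ov^{2p}$, so it has a reduction~$\bar B$.

For $i=3,4$, the numbers $I(y_i\,\partial^r x_i)$ are linear combinations of the correlations $\sum_j x_i(j+c)y_i(j)$, whose Fourier transform is $\hat x_i \check y_i$. Therefore
\begin{equation} \label{e:null}
xy=0 \;\text{ and }\; \hat x\check y=0 \quad\Longrightarrow\quad B(x,y)=0.
\end{equation}
If instead $\hat x\check y=2p$, then these correlations equal~$2p$ for $c=0$ and vanish for $c \neq 0$. This gives $I(y_i\,\partial^r x_i) = (-1)^r\,2\eps^{p-1-r}$, and so
\begin{equation} \label{e:integral}
xy=1 \;\text{ and }\; \hat x\check y=2p \quad\Longrightarrow\quad B(x,y) \in \W^2 \times \Ov^{2p}.
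\end{equation}

\begin{Def}
A \emph{null pair} is a pair $(\xi,\eta)$ of non-zero elements of $(\kappa[\tau]/(\tau^p))^2$ such that $\bar B(\xi,\eta)=0$.
\end{Def}

\begin{Lem} \label{l:type}
Let $(\xi,\eta)$ be a null pair. There is a unique index $i \in \{1,2,3,4\}$ with $\xi_i=0$, and~$i^*$ is the unique index with $\eta_{i^*}=0$. Moreover,
\begin{itemize}
\item $\deg \xi_{i^*} + \deg \eta_i \leq p-2$, if $i \in \{1,2\}$;
\item $\deg \xi_{i^*} + \deg \eta_i \geq p$, if $i \in \{3,4\}$.
\end{itemize}
\end{Lem}

\begin{proof}
For each index~$l$, let $Q_l = \xi_l(\tau)\eta_l(\tau') \in \kappa[\tau,\tau']$. For $l=1,2$, the product $\xi_l\eta_l$ vanishes modulo~$\tau^p$. Hence every monomial of~$Q_l$ has total degree at least~$p$.

For $l=3,4$, every monomial of~$Q_l$ has total degree at most $p-2$. Indeed, suppose that $Q_l \neq 0$ and that $r = \deg \xi_l + \deg \eta_l - (p-1)$ is non-negative. Then $r \leq \deg \xi_l$, and the polynomial $\eta_l\,(d/d\tau)^r\xi_l$ has degree exactly $p-1$. By Lemma~\ref{l:lattice}(3), this contradicts $\bar B(\xi,\eta)=0$.

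The identity $Q_3+Q_4 = 2(Q_1+Q_2)$ now forces $Q_1+Q_2=0$. As $\xi$ and~$\eta$ are non-zero, there are non-zero polynomials $F,G$ and a non-zero pair $(a,b) \in \kappa^2$ with
\begin{align*}
(\xi_1,\xi_2,\xi_3,\xi_4) &= (a,\;b,\;a+b,\;a-b)\,F, \\
(\eta_1,\eta_2,\eta_3,\eta_4) &= (b,\;-a,\;b-a,\;a+b)\,G.
\end{align*}
Thus $Q_1 = ab\,F(\tau)G(\tau')$ and $Q_3 = (b^2-a^2)F(\tau)G(\tau')$. The degree conditions show that one of these vanishes. Since~$p$ is odd, exactly one of $a$, $b$, $a+b$, $a-b$ is zero. This proves the first assertion.

In all cases, $\xi_{i^*}$ and~$\eta_i$ are non-zero multiples of $F$ and~$G$. If $i \in \{1,2\}$, then $Q_3 \neq 0$, and if $i \in \{3,4\}$, then $Q_1 \neq 0$. The inequalities follow.
\end{proof}

We call~$i$ the \emph{type} of the null pair. Either member of the pair determines the type. The next lemma shows that the type detects which of two rows carries the larger support.

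\begin{Lem} \label{l:sign}
Let $x,y \colon \Z/2p \to \C$ satisfy $\|x\|=\|y\|=1$, $xy=0$ and $\hat x\check y=0$. Set
\[
s_l = |\supp x_l| \quad (l=1,2)
\qquad\text{and}\qquad
s_l = |\supp \hat x_l| \quad (l=3,4).
\]
Then $(\bar x,\bar y)$ is a null pair, and its type~$i$ satisfies $s_i < s_{i^*}$.
\end{Lem}

\begin{proof}
The pair is null by~\eqref{e:null}. We combine Lemma~\ref{l:lattice}(4) with Lemma~\ref{l:type}. If $i \in \{1,2\}$, then $|\supp y_i| \leq p-s_i$, and hence
\[
(p-s_{i^*}) + s_i \leq \deg \bar x_{i^*} + \deg \bar y_i \leq p-2.
\]
If $i \in \{3,4\}$, then $|\supp \hat y_i| = |\supp \check y_i| \leq p-s_i$, and hence
\[
p \leq \deg \bar x_{i^*} + \deg \bar y_i \leq (s_{i^*}-1) + (p-s_i-1).
\]
In both cases, $s_i \leq s_{i^*}-2$.
\end{proof}

\subsection{Translates of subtori}

\begin{Thm} \label{t:tori}
Let~$p$ be an odd prime. The variety of cyclic $2p$-roots contains no translate of a subtorus of positive dimension.
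\end{Thm}

\begin{proof}
Suppose otherwise. There are then constants $c_j \in \C^*$ and a non-constant function $w \colon \Z/2p \to \Z$ such that $x(j) = c_jt^{w(j)}$ and $y=1/x$ satisfy $\hat x\check y=2p$, for all $t \in \C^*$. The Laurent polynomials $\hat x(k)$ and~$\check y(k)$ in~$t$ have a non-zero constant product, so they are monomials with opposite exponents.

Fix a value~$r$ of~$w$. Let~$x'$ be the coefficient of~$t^r$ in~$x$, and let~$x''$ be the sum of the other coefficients. Let~$y'$ be the coefficient of~$t^{-r}$ in~$y$, and let~$y''$ be the sum of the other coefficients. These four functions are non-zero. The functions $x',y'$ have the same support~$A$, and $x'',y''$ have the complementary support. Likewise, $\hat x',\check y'$ have the same support~$D$, and $\hat x'',\check y''$ have the complementary support. We have
\[
x'y' = \mathbf{1}_A \qquad\text{and}\qquad \hat x'\check y' = 2p\,\mathbf{1}_D,
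\]
so that $|A|=|D|$ by Parseval's identity. By~\eqref{e:null}, we have $B(x',y'') = B(x'',y') = 0$. Applying~\eqref{e:integral} at $t=1$, we obtain
\begin{equation} \label{e:sum}
B(x',y') + B(x'',y'') \in \W^2 \times \Ov^{2p}.
\end{equation}

All these properties are preserved if we replace $(x',y')$ by $(cx',c^{-1}y')$, if we do the same for $(x'',y'')$, or if we exchange the two pairs. We may therefore assume that
\[
\|x'\| = \|x''\| = 1 \qquad\text{and}\qquad \|y'\| \geq \|y''\|.
\]

We claim that $\|y'\|>1$. If not, then both rows of $\mathbf{1}_A = x'y'$ lie in~$\W$, so their values are constant modulo~$\m$. As~$A$ is a non-empty proper subset, it must be a single row, and $|A|=p$ is odd. But then $x'_3 = \pm x'_4$, so that~$|D|$ is even. This contradicts $|A|=|D|$ and proves the claim.

Choose $\nu \in \m$ with $\|\nu y'\|=1$. Let $\xi',\xi'',\eta'$ be the reductions of $x',x'',\nu y'$. Let~$\eta''$ be the reduction of a multiple of~$y''$ of norm one, where we take the multiple~$\nu y''$ if $\|y''\|=\|y'\|$. By Lemma~\ref{l:sign}, both $(\xi',\eta'')$ and $(\xi'',\eta')$ are null pairs. We show that they have the same type, by multiplying~\eqref{e:sum} by~$\nu$ and reducing.

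If $\|y''\|<\|y'\|$, then we find that $(\xi',\eta')$ is a null pair. It shares a member with each of the two pairs above, so all three have the same type.

If $\|y''\|=\|y'\|$, then we find $\bar B(\xi',\eta') + \bar B(\xi'',\eta'') = 0$. It follows that
\[
\bar B(\xi'+c\,\xi'',\; \eta''+c\,\eta') = 0 \qquad \text{for all } c \in \kappa.
\]
For all but at most two values of~$c$, this is a null pair. Since~$\kappa$ is infinite, two values of~$c$ give null pairs of the same type~$i$. Hence $\xi'_i = \xi''_i = 0$, and the types agree in this case too.

Let~$i$ be the common type, and let $s_1,\ldots,s_4$ be the numbers attached to~$x'$ in Lemma~\ref{l:sign}. The numbers attached to~$x''$ are $p-s_1,\ldots,p-s_4$. The lemma gives both $s_i<s_{i^*}$ and $p-s_i<p-s_{i^*}$, which is impossible.
\end{proof}

\begin{Cor}
Let~$p$ be an odd prime, let $c_j \in \C^*$ and let $\rho_j \in \mathbb{R}$, for $j \in \Z/2p$. Suppose that $(c_je^{it\rho_j})_j$ is the first row of a circulant complex Hadamard matrix for all~$t$ in a non-empty open interval. Then all the~$\rho_j$ are equal.
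\end{Cor}

\begin{proof}
Divide by the entry of index~$0$. By analytic continuation, the resulting vector lies in~$\Cy_{2p}$ for every real~$t$. The Zariski closure of these vectors is a translate of a subtorus, and it is a point by Theorem~\ref{t:tori}.
\end{proof}

\section{Final remarks}

We close with three questions that our arguments leave open.

\subsection{Finiteness in length \texorpdfstring{$2p$}{2p}}
Since $\delta(2p)=1$, a proof that~$\Cy_{2p}$ is finite has to use the specific data $\lambda=1$ and $\mu=2p$. In Theorem~\ref{t:tori}, the torus supplies a non-trivial idempotent~$\mathbf{1}_A$, which forces the norms to be large and the reductions to be null. An arbitrary curve could contain points with $\|x\|=\|y\|=1$, whose reductions are not null and have no type. We do not know how to exclude this.

\subsection{The factor two}
We do not know whether $\delta(mp)=m-1$ holds for all $m<p$. By Theorem~\ref{t:sharp}, it can fail only if no permutation of the columns of the Fourier matrix of order~$m$ makes all its principal minors non-zero modulo~$\m$.

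\subsection{Lengths with small prime factors}
The largest prime factor of a square-free integer~$n$ is at least $(1+o(1))\log n$. Theorem~\ref{t:all} therefore gives $\delta(n) \leq (2+o(1))\,n/\log n$ for square-free~$n$. For powers of a fixed prime, the upper bound remains linear in~$n$, while Example~\ref{ex:torus} has dimension of order~$\sqrt n$. It would be interesting to decide whether $\delta(n)=o(n)$ in general.

\end{document}
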